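\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\im}{im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{\bf Jumping lines of logarithmic bundles\\ from one interpolation matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{R\'esum\'e :} Une seule matrice d'interpolation fournit une
preuve courte du th\'eor\`eme de Vall\`es sur les droites de saut des fibr\'es
logarithmiques du plan, structure sch\'ematique comprise.}

\smallskip

{\small \textbf{Abstract:} A single interpolation matrix gives a short proof of
Vall\`es' theorem on the jumping lines of logarithmic bundles on the plane,
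including the scheme structure. Both parities of the first Chern class are
treated together, and the ideal of the scheme is obtained for every arrangement
without triple points.}

\smallskip

{\footnotesize ``Qu'on ne dise pas que je n'ai rien dit de nouveau : la
disposition des mati\`eres est nouvelle.'' (Pascal)}

\section{Introduction}

A finite set $Z\subset\PP^2$ with no three points collinear defines an
arrangement of lines in the dual plane, and hence a bundle $E(Z)$ of logarithmic
forms in the sense of Deligne \cite{De}. When $Z$ has $2n+1$ points, Dolgachev
and Kapranov identified the jumping lines of $E(Z)$ with the points of a
monoidal curve (\cite{DK}, thm 5.2). For $2n$ points, a case also studied in
\cite{DK2}, the description is due to Vall\`es (\cite{V1}, thm 3.1). The jumping
lines correspond to the points of $Z$, suitably thickened, and to the points of
multiplicity at least $n-2$ on curves of degree $n-1$ through $Z$.

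\smallskip

The proof in \cite{V1} constructs an auxiliary rank two bundle and recognizes
its direct image by the Torelli theorem. It obtains the scheme structure from
elementary transformations and a comparison of two enumerative formulas. Part of
this has since been simplified. The direct image formula is proved without the
Torelli theorem in \cite{V2} (prop.\ 3.2) and by Faenzi and Vall\`es (\cite{FV},
thm 1). The relation between the splitting on a line and singular curves through
$Z$ is developed in \cite{FV}, \cite{CHMN} and \cite{Tr}. That relation concerns
one line at a time, so it does not give the scheme structure. For the latter, in
the case of $2n$ points, we know of no proof other than the original one.

\smallskip

Here we let the line vary. We push forward the exact sequence that defines
logarithmic vector fields, and find the matrix that evaluates on $Z$ the curves
with a moving multiple point. The useful observation is that its target is a sum
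of powers of the ideals $\m_z$, $z\in Z$. These powers are the thickenings in the
theorem. For any $2n$ points, no three collinear, the ideal of the scheme of
jumping lines turns out to be
$$\sum_{z\in Z}\Delta_z\,\m_z^{\,n-2},$$
where $\Delta_z$ is the equation of the monoidal curve of $Z\setminus\{z\}$. The
argument needs no auxiliary extension, Torelli theorem, stability, elementary
transformation or enumerative formula. Its tools are Fitting ideals, cohomology
and duality on $\PP^1$, and generic smoothness.

\smallskip

Several ingredients are borrowed. Our proof of the direct image formula is that
of \cite{V2} and \cite{FV}, with one map identified directly. Lemma
\ref{duality} is a standard duality (compare \cite{Hu}). Determinantal equations
for monoidal loci go back to \cite{DK}, and interpolation matrices with a moving
multiple point are used systematically in \cite{Du}.

\smallskip

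The proof occupies sections 2 and 3. In the last section the same matrix removes
a generality hypothesis from another statement of \cite{V1}.

\subsection{Notation}

We work over $\C$. The incidence variety has projections
$\PP^2\stackrel{p}{\leftarrow}\mathbb I\stackrel{q}{\rightarrow}\PP^{2\vee}$,
both flat. A point $x\in\PP^2$ has ideal $\m_x$ and dual line $x^\vee$.

\smallskip

Throughout, $Z\subset\PP^2$ consists of $m=2n+1-\epsilon$ points, no three
collinear, with $\epsilon\in\{0,1\}$. Its ideal sheaf is $\J_Z$. We put
$$E(Z)=\Omega^1_{\PP^{2\vee}}\Bigl(\log\bigcup_{z\in Z}z^\vee\Bigr),
\qquad T=E(Z)^\vee(-1).$$
Thus $E(Z)^\vee$ is the rank two bundle of vector fields tangent to all the
lines $z^\vee$, and $c_1(T)=1-m$.

\smallskip

If a module $C$ has a presentation matrix with $g$ rows, one for each generator,
then $\Fitt_i(C)$ is the ideal of minors of size $g-i$. It is independent of the
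presentation and commutes with localization (\cite{Ei}, \S 20.2).

\smallskip

Let $E$ be a rank two bundle on $\PP^{2\vee}$, and let $N$ be its twist with
$c_1(N)=-\epsilon\in\{0,-1\}$. The line $x^\vee$ \emph{jumps} if the degrees of
the two summands of $N|_{x^\vee}$ differ by more than one, that is, if
$H^1(N(\epsilon-1)|_{x^\vee})\neq0$. As usual, the scheme of jumping lines
$S(E)\subset\PP^2$ is defined by the ideal $\Fitt_0(R^1p_*q^*N(\epsilon-1))$.

\section{Link between interpolation and jumping lines}

Let $V=H^0(\OO_{\PP^2}(1))$ and $Q=q_*p^*\OO_{\PP^2}(1)$. The fibre of $Q$ at the
line with equation $\lambda\in V$ is $V/\C\lambda$, so by the Euler sequence
$Q(1)$ is the tangent bundle of $\PP^{2\vee}$. Along
$z^\vee=\{\lambda\mid\lambda(z)=0\}$, the evaluation $\varphi\mapsto\varphi(z)$
is well defined on $V/\C\lambda$, and its kernel is the tangent direction of
$z^\vee$. The definition of $T$ therefore reads
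\begin{equation}\label{log}
0\longrightarrow T\longrightarrow Q\stackrel{\rm ev}{\longrightarrow}
\bigoplus_{z\in Z}\OO_{z^\vee}\longrightarrow0 .
\end{equation}
The last map is onto because at most two of the lines pass through any point,
and they meet transversally.

\smallskip

Choose an affine chart $U=\C^2\subset\PP^2$ containing $Z$. Such charts cover
$\PP^2$. Let $R$ be the ring of polynomial functions of $x\in U$. A line through
$x$ is given by a direction $w=(w_1,w_2)$, so $p^{-1}(U)=U\times\PP^1$. The
equation $\det(y-x,w)=0$ of this line is linear in $w$, so $q^*\OO(1)$ is the
bundle $\OO(1)$ coming from $\PP^1$.

\smallskip

For $j\ge0$, let $M_j$ be the space of polynomials $F=F_j+F_{j+1}$, where $F_i$
is a binary form of degree $i$. It has dimension $2j+3$. The curves of degree
$j+1$ with multiplicity at least $j$ at $x$, called \emph{monoids}, are those
with affine equation $F(y-x)=0$, where $0\neq F\in M_j$. As a function of $x$,
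the value $F(z-x)$ lies in $\m_z^j$. We thus have an $R$-linear map
$$A_j:M_j\otimes R\longrightarrow P_j:=\bigoplus_{z\in Z}\m_z^j\ \subset R^m,
\qquad F\longmapsto\bigl(F(z-x)\bigr)_{z\in Z}.$$
We also view $A_j$ as an $m\times(2j+3)$ matrix of polynomials. The kernel of
$A_j(x)$ consists of the equations of the monoids at $x$ that contain $Z$.

\begin{pro}\label{link}
Over $U$, the sheaf $R^1p_*q^*T(j)$ is given by the module $P_j/\im A_j$.
\end{pro}

\noindent{\bf Proof of proposition \ref{link}.}
Twist (\ref{log}) by $\OO(j)$, pull it back to $U\times\PP^1$ and take
cohomology.

Regard $V$ as the space of affine functions on $U$. The restriction of
$\varphi\in V$ to the line $x+\C w$ amounts to the pair
$(\varphi(x),d\varphi(w))$. This identifies $q^*Q$ with $\OO\oplus\OO(1)$, so
$$H^0(q^*Q(j))=M_j\otimes R,\qquad H^1(q^*Q(j))=0 .$$

The divisor $q^{-1}(z^\vee)$ has equation $\det(z-x,w)=0$. Since
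$H^1(\OO(j-1))=0$, we get
\begin{equation}\label{power}
H^0(q^*\OO_{z^\vee}(j))=R[w]_j\big/\det(z-x,w)\,R[w]_{j-1}\ \simeq\ \m_z^j ,
\end{equation}
where the isomorphism is the substitution $w=z-x$. Indeed, this is the usual
presentation of $\m_z^j$: the generators are the $j+1$ monomials of degree $j$
in the coordinates of $z-x$, and the $j$ relations link consecutive monomials.

Over $x\neq z$, the divisor $q^{-1}(z^\vee)$ is the section $w=z-x$, and
$\varphi(z)=\varphi(x)+d\varphi(z-x)$. So the $z$-component of ${\rm ev}$ sends
$(F_j,F_{j+1})$ to $F_j(z-x)+F_{j+1}(z-x)$. This equality of polynomials holds
for $x\neq z$, hence everywhere. The cohomology sequence therefore contains
$$M_j\otimes R\stackrel{A_j}{\longrightarrow}P_j\longrightarrow
H^1(q^*T(j))\longrightarrow0 .\eqno\Box$$

The next lemma lets us use the same twist in both parities.

\begin{lem}\label{duality}
If $N$ has rank two and $c_1(N)=-\epsilon$, then the ideal of $S(N)$ is
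$\Fitt_\epsilon(R^1p_*q^*N(-1))$.
\end{lem}

\noindent{\bf Proof of lemma \ref{duality}.}
For $\epsilon=0$ this is the definition. For $\epsilon=1$, the bundle $N(-1)$ has
Euler characteristic $-1$ on lines. Hence $Rp_*q^*N(-1)$ is locally represented
by a matrix $\OO^r\to\OO^{r+1}$, whose cokernel is $R^1p_*q^*N(-1)$. By relative
Serre duality on $U\times\PP^1$ (\cite{Ha1}, III.5.1), the transposed matrix has
cokernel $R^1p_*q^*(N(-1)^\vee\otimes\OO(-2))$. This is $R^1p_*q^*N$, since
$N^\vee\simeq N(1)$. Both Fitting ideals are thus generated by the same
$r\times r$ minors.~$\Box$

\section{The scheme of jumping lines}

Assume $m\ge5$. Put $k=n-1-\epsilon$, so that $k\ge1$ and $m=2k+3+\epsilon$, and
let
$$\Gamma=\{x\in\PP^2\setminus Z\mid h^0(\J_Z\otimes\m_x^k(k+1))\neq0\}.$$
Write $A=A_k$ and $P=P_k$. If $\epsilon=0$, the matrix $A$ is square. If
$\epsilon=1$, it has one more row than it has columns, and we denote by
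$\Delta_z$ the maximal minor that omits the row $z$.

\begin{theo}[\cite{V1}, thm 3.1]\label{main}\mbox{}\\
a) $E(Z)^\vee(-1)\simeq q_*p^*\J_Z(1)$.\\
b) If $\epsilon=0$, so that $k=n-1$, then $S(E(Z))$ is the monoidal locus
$\overline\Gamma$, with equation $\det A=0$ on $U$.\\
c) If $\epsilon=1$, so that $k=n-2$, then $S(E(Z))$ has support
$Z\cup\overline\Gamma$. For a general set $Z$ of $2n$ points, $\Gamma$ is finite
and
$$S(E(Z))=\widetilde Z\sqcup\Gamma$$
as schemes, where $\widetilde Z$ has ideal $\J_Z^{\,n-2}$ and $\Gamma$ is reduced.
\end{theo}

\noindent{\bf Remark 1.} The scheme $\widetilde Z$ is the infinitesimal
neighbourhood of length $2n\binom{n-1}2$ that is written $Z^{n-1}$ in \cite{V1}.
We specify it by its ideal to avoid any ambiguity of numbering.

\noindent{\bf Remark 2.} One could also admit in $\Gamma$ the points $x\in Z$ at
which some curve of degree $k+1$ through $Z$ has multiplicity at least $k$. The
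statement would not change: we shall see that $Z\subset S(E(Z))$ always, and that
there are no such points when $\epsilon=1$ and $Z$ is general.

\noindent{\bf Remark 3.} For $m=3,4$ we have $k=0$. The proofs of a) and of
formula (\ref{ideal}) below still apply. The maximal minors of $A$ are then
nonzero constants, so $\Gamma$ and $S(E(Z))$ are empty.

\medskip

\noindent{\bf Proof of theorem \ref{main}.}
The map ${\rm ev}$ in (\ref{log}) is obtained by applying the left exact functor
$q_*p^*$ to $\OO_{\PP^2}(1)\to\OO_Z(1)$. This proves a).

\medskip

\noindent\emph{The ideal.} Since $c_1(T(k+1))=-\epsilon$, the normalized twist of
$E(Z)$ is $N=T(k+1)$. By proposition \ref{link} and lemma \ref{duality}, the
ideal of $S(E(Z))$ on $U$ is
$$I=\Fitt_\epsilon(C),\qquad C=P/\im A .$$

\begin{lem}\label{square}
If $B$ is an $m\times m$ matrix whose columns lie in $P$, then
$\Fitt_0(P/\im B)=(\det B)$.
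\end{lem}

\noindent{\bf Proof of lemma \ref{square}.}
By (\ref{power}), the module $P/\im B$ has a presentation with $m(k+1)$
generators and $mk+m$ relations. These numbers are equal, so the Fitting ideal
is principal. Outside $Z$ it agrees with $(\det B)$, because $P$ agrees with
$R^m$ there. Two principal ideals of $R$ that agree outside a finite set are
equal, since they are both zero or define the same divisor.~$\Box$

\smallskip

If $\epsilon=0$, we apply the lemma to $B=A$. Suppose $\epsilon=1$. The module
$C$ is generated by the elements $c=\mu e_z$, where $(e_z)$ is the basis of $R^m$
and $\mu$ runs through the monomial generators of $\m_z^k$. Deleting the row of
$c$ from a presentation of $C$ gives a presentation of $C/Rc$, so
$\Fitt_1(C)=\sum_c\Fitt_0(C/Rc)$. By the lemma, $\Fitt_0(C/Rc)$ is generated by
$\det(A\,|\,\mu e_z)=\pm\mu\Delta_z$. Hence
\begin{equation}\label{ideal}
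I=(\det A)\quad\text{if }\epsilon=0,\qquad\qquad
I=\sum_{z\in Z}\Delta_z\,\m_z^k\quad\text{if }\epsilon=1 .
\end{equation}

\noindent\emph{The support.} Outside $Z$, the ideal $I$ is generated by the
maximal minors of $A$. They all vanish at $x$ exactly when $\ker A(x)\neq0$, that
is, when $x\in\Gamma$. For $z\in Z$, every minor involving the row $z$ lies in
$\m_z^k$, so (\ref{ideal}) gives
\begin{equation}\label{fat}
I\subset\m_z^k .
\end{equation}
The support of $S(E(Z))$ is therefore $Z\cup\Gamma$. Being closed, it equals
$Z\cup\overline\Gamma$. If $\epsilon=0$, it is locally defined by one equation, so
it has no isolated point and $Z\subset\overline\Gamma$. This proves b) and the
first assertion of c).

\medskip

\noindent\emph{The points of $Z$.} From now on $\epsilon=1$ and $Z$ is general.
Such a $Z$ lies in each of the three standard charts, so it suffices to fix one
chart $U$ and take $Z=(z_1,\dots,z_{2n})$ general in $U^{2n}$.

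Let $z\in Z$. The $2k+3$ points $z'-z$, for $z'\in Z\setminus\{z\}$, are general
in $\C^2$. They therefore impose independent conditions on the
$(2k+3)$-dimensional space $M_k$, which means that $\Delta_z(z)\neq0$. By
(\ref{ideal}) and (\ref{fat}), $I=\m_z^k=\m_z^{n-2}$ near $z$.

\medskip

\noindent\emph{The other points.} It remains to show that $S(E(Z))$ is finite
and reduced outside $Z$. Consider the scheme
$$W=\{(x,[F],z_1,\dots,z_{2n})\mid F(z_i-x)=0\text{ for all }i\}
\subset U\times\PP(M_k)\times U^{2n}.$$
Let $W'\subset W$ be the closed subset where $dF$ vanishes at some $z_i-x$.
Outside $W'$ the $2n$ equations have independent differentials, since only the
$i$-th involves $z_i$. As $U\times\PP(M_k)$ has dimension $2n$, the scheme
$W\setminus W'$ is smooth of dimension $4n$.

Each fibre of $W\to U\times\PP(M_k)$ is a product of $2n$ curves. It meets $W'$
in dimension less than $2n$ when $F$ is squarefree. A general $F$ is squarefree,
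because its leading form $F_{k+1}$ is. Hence $\dim W'<4n$.

The general fibre of $W\to U^{2n}$ therefore misses $W'$. By generic smoothness
(\cite{Ha2}, III.10.7) it is finite and reduced, possibly empty. This fibre is
$$W_Z=\{(x,[F])\mid A(x)F=0\}.$$
Its finiteness shows that $\Gamma\cap U$ is finite and that $\ker A(x)$ has
dimension one for $x\in\Gamma\cap U$. Near such a point, row and column
operations bring $A$ to the form
$$\begin{pmatrix}{\rm Id}_{2n-2}&0\\0&f\\0&g\end{pmatrix}.$$
There $S(E(Z))$ is the scheme $\{f=g=0\}$, and $W_Z$ projects isomorphically onto
the same scheme. So $S(E(Z))$ is reduced at $x$.~$\Box$

\medskip

\noindent{\bf Example.} Take eight general points, as in \cite{V1}. Then $k=2$,
and $\Delta_z=0$ is the locus of singular points of the cubics through the seven
points other than $z$. It does not pass through $z$, so the ideal at $z$ is
$\m_z^2$, of colength $3$. The set $\Gamma$ consists of the twelve nodes in the
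pencil of cubics through $Z$. The total length is $8\cdot3+12=36$.

\section{Base points of the monoidal curves}

The following statement is not needed above. It is proved for general $Z$ in
\cite{V1} (prop.\ 3.3), where the author expects that hypothesis to be
superfluous.

\begin{pro}\label{base}
Let $Z$ consist of $2n\ge6$ points, no three collinear, and let $Y$ be the
complement of the lines joining two points of $Z$. Then, as sets,
$$S(E(Z))=\bigcap_{y\in Y}S(E(Z\cup\{y\})).$$
\end{pro}

\noindent{\bf Proof of proposition \ref{base}.}
Both sides contain $Z$, by (\ref{fat}). Let $x\notin Z$, and choose $U$
containing $Z$ and $x$. The normalized bundle is $T(n-1)$. By proposition
\ref{link}, $x\in S(E(Z))$ if and only if the $2n\times(2n+1)$ matrix
$A_{n-1}(x)$ is not surjective. So the monoids of degree $n$ at $x$ through $Z$
form at least a pencil if $x\in S(E(Z))$, and reduce to a single curve otherwise.
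In the first case every $y\in Y$ lies on one of them. In the second case some
$y\in Y\setminus\{x\}$ lies on none. We conclude by theorem \ref{main}~b) applied
to $Z\cup\{y\}$.~$\Box$

\end{document}
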